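\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}

\newtheorem*{known}{Theorem (Shakhmatov--Ya\~nez)}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lemma}{Lemma}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cont}{\mathfrak{c}}

\begin{document}

\title[Selectively pseudocompact groups without convergent sequences]
{A one-page construction of selectively pseudocompact groups without convergent sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{22A05, 54A20, 54D30, 54H11}

\begin{abstract}
Shakhmatov and Ya\~nez proved that if $\kappa=\kappa^\omega$ is infinite and $P$ is a set of at most $\kappa$ free ultrafilters on $\N$, then $\Z_2^\kappa$ has a dense strongly $P$-pseudocompact subgroup without non-trivial convergent sequences. We give a short proof from first principles. It also removes the hypothesis $|P|\le\kappa$. The group is generated by the closures of the countable sets of rows of one symmetric $0$--$1$ matrix.
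\end{abstract}

\maketitle

\section{Introduction}

We work in ZFC. ``Countable'' includes finite, $\Z_2=\{0,1\}$ is the discrete two-element group, and $\cont=2^\omega$. A convergent sequence is \emph{non-trivial} if it is not eventually constant. In a Hausdorff space such a sequence has a subsequence with distinct terms.

Let $p$ be a free ultrafilter on $\N$. A point $x$ is a \emph{$p$-limit} of a sequence $(x_n)$ if $\{n:x_n\in V\}\in p$ for every neighbourhood $V$ of $x$. In a compact space every sequence has a $p$-limit. A space is \emph{strongly $p$-pseudocompact} if for every sequence $(U_n)$ of non-empty open sets there are points $x_n\in U_n$ such that $(x_n)$ has a $p$-limit in the space. It is \emph{strongly $P$-pseudocompact} if this holds for each $p\in P$. The following is the main theorem of \cite{SY1}.

\begin{known}
Let $\kappa$ be an infinite cardinal with $\kappa^\omega=\kappa$, and let $P$ be a non-empty set of free ultrafilters on $\N$ with $|P|\le\kappa$. Then $\Z_2^\kappa$ has a dense strongly $P$-pseudocompact subgroup without non-trivial convergent sequences.
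\end{known}

\subsection*{Previous work}
The first ZFC example of an infinite pseudocompact group without non-trivial convergent sequences is due to Sirota \cite{Si}. Shakhmatov and Ya\~nez later strengthened their example so that it has no infinite separable pseudocompact subsets \cite{SY2}. Hru\v{s}\'ak, van Mill, Ramos-Garc\'{\i}a and Shelah \cite{HMRS} constructed in ZFC an infinite countably compact subgroup of $\Z_2^\cont$ without non-trivial convergent sequences. Further such groups have since been obtained: of size $2^\cont$ \cite{TT}, with countably compact countable power \cite{RST}, and torsion-free \cite{TR}.

These countably compact examples use ultrafilters chosen to suit the construction, and the $p$-compact example in \cite{HMRS} assumes that $p$ is selective. So they do not give the theorem above, where the ultrafilters are arbitrary and prescribed. The only earlier approach to that theorem known to us is the authors' own, through ``coherent splitting maps''.

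\subsection*{What is new}
Our main contribution is the proof in Section~\ref{sec:proof}. It uses only elementary cardinal arithmetic and the fact that $\Z_2^\kappa$ is a compact Hausdorff group with a base of clopen sets. It gives a stronger statement.

\begin{theorem}\label{thm:A}
Let $\kappa$ be an infinite cardinal with $\kappa^\omega=\kappa$. There are a subgroup $G$ of $\Z_2^\kappa$ without non-trivial convergent sequences and a set $D\subseteq G$, dense in $\Z_2^\kappa$, such that every countable subset of $D$ has compact closure in $G$. In particular, $G$ is dense in $\Z_2^\kappa$ and strongly $p$-pseudocompact for every free ultrafilter $p$ on $\N$.
\end{theorem}

Thus the hypothesis $|P|\le\kappa$ is unnecessary. All free ultrafilters can be handled in $\Z_2^\cont$, where \cite{SY1} uses $\Z_2^{2^\cont}$, and one choice of the points $x_n\in U_n$ works for all of them. In the terminology of \cite{GR}, the group $G$ is $\omega$-bounded-pracompact.

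Section~\ref{sec:compare} compares the two proofs and credits the ideas we use. Section~\ref{sec:supp}, which is not needed for Theorem~\ref{thm:A}, shows that the method also gives the strengthening in \cite{SY2}.

\section{The proof}\label{sec:proof}

Fix an infinite cardinal $\kappa=\kappa^\omega$; note that $\kappa\ge\cont$. Put $K=\Z_2^\kappa$, and let a bar denote closure in $K$. Call a set $D\subseteq K$ \emph{$\sigma$-independent} if for every countable $C\subseteq D$ and every map $f\colon C\to\Z_2$ there is a coordinate $\beta<\kappa$ with $d(\beta)=f(d)$ for all $d\in C$. Let $G(D)$ be the subgroup of $K$ generated by
\[
\bigcup\{\overline{C}: C\subseteq D \text{ is countable}\}.
\]

\begin{lemma}\label{lem:matrix}
$K$ has a dense $\sigma$-independent subset.
\end{lemma}

\begin{proof}
List the countable subsets of $\kappa$ as $(A_\alpha)_{\alpha<\kappa}$, each occurring uncountably often. Define $d_\alpha\in K$ by
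\[
d_\alpha(\beta)=1\iff \alpha\in A_\beta\ \text{ or }\ \beta\in A_\alpha .
\]
Given countable sets $A\subseteq I\subseteq\kappa$, choose $\beta$ outside the countable set $\bigcup_{\alpha\in I}A_\alpha$ with $A_\beta=A$. Then, for all $\alpha\in I$,
\[
d_\alpha(\beta)=1\iff\alpha\in A\iff d_\beta(\alpha)=1 .
\]
The first equivalence shows that $\{d_\alpha:\alpha<\kappa\}$ is $\sigma$-independent, and the second that it is dense.
\end{proof}

\begin{lemma}\label{lem:hump}
If $D\subseteq K$ is $\sigma$-independent, then no sequence $(g_n)$ of distinct elements of $G(D)$ converges in $K$.
\end{lemma}

\begin{proof}
Since a countable union of countable sets is countable, there are a countable $C\subseteq D$ and finite sets $F_n\subseteq\overline C$ with $g_n=\sum_{x\in F_n}x$. The $g_n$ are distinct, so $\bigcup_nF_n$ is infinite and has an accumulation point $q\in K$.

We may assume that $q$ lies in no $F_n$. Indeed, sort the indices into two classes according to whether $q\in F_n$. For one of the classes, $q$ is still an accumulation point of the union of the corresponding sets $F_n$; pass to this subsequence. If it is the class with $q\in F_n$, delete $q$ from every $F_n$. This translates the sequence by $q$, which does not affect convergence.

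We construct clopen sets $\emptyset=V_0\subseteq V_1\subseteq\cdots$ in $K$ that miss $q$, continuous maps $f_k\colon V_k\to\Z_2$, each extending the previous one, and indices $n_1<n_2<\cdots$ such that, for $k\ge1$,
\begin{equation}\label{eq:parity}
F_{n_k}\subseteq V_k
\qquad\text{and}\qquad
\sum_{x\in F_{n_k}}f_k(x)=k \bmod 2 .
\end{equation}
At step $k$, the set $K\setminus V_{k-1}$ is a neighbourhood of $q$, so it meets $F_n$ for infinitely many $n$. Choose such an $n_k$ above the earlier indices, and a point $a\in F_{n_k}\setminus V_{k-1}$. Take a clopen set $V_k\supseteq V_{k-1}\cup F_{n_k}$ that misses $q$, and a clopen set $W\subseteq V_k\setminus V_{k-1}$ with $W\cap F_{n_k}=\{a\}$. Extend $f_{k-1}$ by $0$ on $V_k\setminus(V_{k-1}\cup W)$, and on $W$ by the constant that makes \eqref{eq:parity} true.

The map $f=\bigcup_kf_k$ is continuous on the open set $V=\bigcup_kV_k$. By $\sigma$-independence there is $\beta<\kappa$ with $x(\beta)=f(x)$ for all $x\in C\cap V$. As $V$ is open, $C\cap V$ is dense in $\overline C\cap V$. By continuity, $x(\beta)=f(x)$ for all $x\in\overline C\cap V$, and in particular for all $x\in F_{n_k}$. Now \eqref{eq:parity} says that $g_{n_k}(\beta)=k\bmod 2$. So $(g_n)$ does not converge.
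\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Take $D$ from Lemma~\ref{lem:matrix} and let $G=G(D)$. By Lemma~\ref{lem:hump}, $G$ has no non-trivial convergent sequences. By definition, $G$ contains the compact set $\overline C$ for every countable $C\subseteq D$. Given non-empty open sets $U_n\subseteq G$, choose $x_n\in U_n\cap D$. For every free ultrafilter $p$, the sequence $(x_n)$ has a $p$-limit in the compact set $\overline{\{x_n:n\in\N\}}\subseteq G$.
\end{proof}

\section{Comparison and credit}\label{sec:compare}

The proof in \cite{SY1} starts from the free Boolean group on $P\times\kappa\times(\omega+1)$, with a separate generator for each required $p$-limit. Every coordinate must then be made to respect these limits. That proof has three parts.

\begin{enumerate}
\item It shows that every infinite subset of the free group is split by a map that respects the limits. This uses a folklore splitting lemma, an extension lemma, and two cases, one of them treated with a poset and three families of dense sets. Here the single induction in Lemma~\ref{lem:hump} does the corresponding work.

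\item It enumerates all countable subsets of the free group and, for each $p\in P$, all sequences in all countable subproducts of $K$. The generators are assembled from these two lists and the splitting maps. Here $D$ is given by one formula, which mentions neither the ultrafilters nor the sequences whose convergence is to be prevented.

\item It checks, coordinate by coordinate, that the designated generators are $p$-limits. Here the limits exist by compactness.
\end{enumerate}

The group built in \cite{SY1} has at most $\kappa$ elements, although this is not part of the statement. This too can be recovered. If $|P|\le\kappa$, take the subgroup of our $G$ generated by $D$ and the $p$-limits, for $p\in P$, of all sequences in $D$. It has at most $|P|\cdot\kappa^\omega=\kappa$ elements, and it is still dense and strongly $P$-pseudocompact.

Preventing convergence by making one coordinate oscillate is the standard device, used also in \cite{SY1,HMRS}. The induction in Lemma~\ref{lem:hump} is a mod~$2$ form of the classical gliding hump argument, familiar from Nikodym's boundedness theorem and Phillips' lemma \cite{Ph}. Independent families go back to Fichtenholz, Kantorovich and Hausdorff \cite{Ha}. The symmetry between points and coordinates in Lemma~\ref{lem:matrix} is in the spirit of Tkachenko's self-dual pseudocompact groups \cite{Tk}. What we believe to be new is Lemma~\ref{lem:hump}: one can adjoin to a $\sigma$-independent set \emph{all} limit points of its countable subsets, and the group they generate still has no non-trivial convergent sequences.

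\section{Supplement: excluding infinite compact subsets}\label{sec:supp}

The group of Theorem~\ref{thm:A} has many infinite compact subsets. They disappear if we adjoin just one limit point to each of many disjoint sequences. This gives the property obtained in \cite{SY2}, for every $\kappa=\kappa^\omega$ and all ultrafilters at once.

\begin{theorem}\label{thm:B}
Let $\kappa$ be an infinite cardinal with $\kappa^\omega=\kappa$. Then $\Z_2^\kappa$ has a dense subgroup $H$ that is strongly $p$-pseudocompact for every free ultrafilter $p$ on $\N$ and has no infinite separable pseudocompact subsets. In particular, all compact subsets of $H$ are finite.
\end{theorem}

We need a larger $\sigma$-independent set. It comes from the countable version of Hausdorff's construction \cite{Ha}.

\begin{lemma}\label{lem:big}
Let $(U_i)_{i\in I}$ be non-empty open subsets of $K$, with $|I|\le2^\kappa$. There are distinct points $d_i\in U_i$ that form a $\sigma$-independent set.
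\end{lemma}

\begin{proof}
We may assume that the indices $i$ are subsets of $\kappa$. There are $\kappa$ pairs $(B,\mathcal B)$ in which $B\subseteq\kappa$ is countable and $\mathcal B$ is a countable family of subsets of $B$. List them as $(B_\beta,\mathcal B_\beta)_{\beta<\kappa}$, each occurring uncountably often. Define $e_i\in K$ by letting $e_i(\beta)=1$ if and only if $i\cap B_\beta\in\mathcal B_\beta$. Change $e_i$ on a finite set $E_i$ of coordinates to obtain a point $d_i\in U_i$.

Let $A\subseteq J\subseteq I$ with $J$ countable. Choose a countable $B\subseteq\kappa$ such that the sets $i\cap B$, for $i\in J$, are distinct. Put $\mathcal B=\{i\cap B:i\in A\}$, and take $\beta\notin\bigcup_{i\in J}E_i$ with $(B_\beta,\mathcal B_\beta)=(B,\mathcal B)$. For $i\in J$ we have $d_i(\beta)=1$ if and only if $i\in A$. This gives both distinctness and $\sigma$-independence.
\end{proof}

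\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $T$ be the set of all pairs $t=(p_t,(U_{t,n})_{n\in\N})$ consisting of a free ultrafilter on $\N$ and a sequence of non-empty basic open subsets of $K$. Then $|T\times\N|\le2^\cont\cdot\kappa^\omega\le2^\kappa$. By Lemma~\ref{lem:big} there are distinct points $d_{t,n}\in U_{t,n}$ that form a $\sigma$-independent set $D$. Let $x_t\in K$ be the $p_t$-limit of $(d_{t,n})_{n\in\N}$.

For $J\subseteq T$, let $H_J$ be the group generated by the points $x_t$ and $d_{t,n}$ with $t\in J$ and $n\in\N$. Put $H=H_T$. By construction, $H$ is dense in $K$ and strongly $p$-pseudocompact for every $p$. Since $H\subseteq G(D)$, it has no non-trivial convergent sequences, by Lemma~\ref{lem:hump}.

We claim that $H_J$ is closed in $H$ when $J$ is countable. Write any $h\in H\setminus H_J$ as $h=a+b$, where $a\in H_J$ and $0\ne b\in H_L$ for some finite $L\subseteq T\setminus J$. Pick $\gamma$ with $b(\gamma)=1$. By $\sigma$-independence there is $\beta$ such that, for all $n$,
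\[
d_{t,n}(\beta)=0\quad(t\in J),
\qquad
d_{t,n}(\beta)=d_{t,n}(\gamma)\quad(t\in L).
\]
These equalities pass to limits and sums. So the coordinate $\beta$ vanishes on $H_J$, while $h(\beta)=b(\beta)=b(\gamma)=1$. This proves the claim.

Hence every separable subspace $Y$ of $H$ lies in some $H_J$ with $J$ countable, so $Y$ is countable. A countable pseudocompact Tychonoff space is compact and metrizable. So if $Y$ is pseudocompact, it must be finite, as it has no non-trivial convergent sequences. Finally, an infinite compact set would contain an infinite separable compact set, namely the closure of any countably infinite subset.
\end{proof}

\end{document}
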